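\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\ModR}{\mathsf{Mod}_\capR}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\AlgO}{\Alg_\capO}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}

\title[A short proof of the nilpotent $\TQ$-Whitehead theorem]{A short proof of the nilpotent Whitehead theorem for $\TQ$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ching and Harper that topological Quillen homology, or $\TQ$-homology, detects weak equivalences between nilpotent algebras over a reduced operad in modules over a commutative symmetric ring spectrum. The proof rests on two observations: a cell algebra is free in each simplicial degree, and the wedge of the layers of its completion tower is obtained from its indecomposables by a left Quillen functor. No bar constructions, cosimplicial resolutions, or cofibrancy conditions on the operad are needed. We also recover Zhang's extension to homotopy limits of nilpotent algebras.
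\end{abstract}

\maketitle

\section{Introduction}

Let $\capR$ be a commutative monoid in symmetric spectra of simplicial sets \cite{HSS}, and let $(\ModR,\wedge,\capR)$ be its category of modules. The structured ring spectra considered here are the algebras over an operad $\capO$ in $\ModR$ with $\capO[0]=*$. No connectivity conditions are placed on $\capR$, on $\capO$, or on the algebras.

The $\TQ$-homology of an $\capO$-algebra is its derived module of indecomposables; the notion goes back to Quillen \cite{Quillen} and, for ring spectra, to Basterra \cite{Basterra}. Harper and Hess \cite{HH} proved that it detects weak equivalences under connectivity hypotheses. Guided by Dror's theorem for nilpotent spaces \cite{Dror}, Ching and Harper \cite{CH} showed that nilpotence can take the place of connectivity. They replace the truncations of $\capO$ by a tower of operad cofibrations, and then show that a nilpotent algebra is a retract of its $\TQ$-completion. Zhang \cite{Zhang} builds on their results to treat homotopy limits of nilpotent algebras.

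The shortest route to the theorem that we know in the literature combines two facts. A nilpotent algebra is a retract of its homotopy completion, as noted at the end of \cite{CH}, and a $\TQ$-equivalence induces an equivalence of homotopy completion towers \cite[1.12(c), 4.21]{HH}, \cite[Section 2]{KP}. The difficulty lies in the second fact. One must show that the layers of the tower sit in homotopy cofiber sequences, and that they are homotopy invariant functors of $\TQ$. In those papers this is done with bar constructions and a detailed study of cofibrancy for smash powers and composition products; see also \cite{Pereira}. For an $\infty$-categorical treatment of the tower, see \cite{Heuts}.

We keep the tower and the retraction, and settle each of these two points by a direct argument. For the first, we note that a cell algebra is free in each simplicial degree, so that its tower splits degreewise. This device is borrowed from Quillen's work on simplicial commutative rings \cite{Quillen}; Richter \cite{Richter} uses it for commutative monoids in symmetric sequences of modules. For the second, we treat all the layers at once. Their wedge is extension of scalars along the composite $\capO\to\tau_1\capO\to\capO$, where $\tau_1\capO$ is the arity one part of $\capO$. This is the familiar description of an associated graded as a free algebra on the indecomposables (compare \cite{Quillen, GKRW}). The point here is that it gives homotopy invariance immediately, because extension of scalars is left Quillen. The only homotopical result about algebras that we quote is the existence of the model structure in which $\TQ$ is defined.

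\begin{thm}[Nilpotent $\TQ$-Whitehead theorem]
\label{thm:main}
Let $\capO$ be any operad in $\capR$-modules with $\capO[0]=*$, and let $M\geq 2$. A map $f\colon X\to Y$ between $M$-nilpotent $\capO$-algebras (Definition \ref{defn:nilpotent}) is a weak equivalence if and only if the induced map $\TQ(X)\to\TQ(Y)$ is a weak equivalence.
\end{thm}

This is \cite[Theorem 1.1]{CH}, without the cofibrancy assumption on $\capO$ made there. Our notation follows \cite{CH, HH}.

\section{Cell algebras and nilpotent algebras}

We begin with the formal background. For a symmetric sequence $P$ and an $\capR$-module $V$, put
\[
  P\circ(V):=\bigvee_{t\geq 0}P[t]\wedge_{\Sigma_t}V^{\wedge t}.
\]
If $P$ is a right $\capO$-module and $A$ is an $\capO$-algebra, then $P\circ_\capO(A)$ denotes the coequalizer of the two action maps $P\circ\capO\circ(A)\rightrightarrows P\circ(A)$. The following standard facts hold for operads in any bicomplete closed symmetric monoidal category; see, for instance, \cite{Harper_modules}.
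\begin{itemize}
\item[(F1)] The functor $P\mapsto P\circ_\capO(A)$ preserves colimits. For a free algebra $A=\capO\circ(V)$ it is naturally isomorphic to $P\mapsto P\circ(V)$.
\item[(F2)] Restriction $u^*$ along a map of operads $u\colon\capO\to\capO'$ has a left adjoint $u_!$. The underlying object of $u_!A$ is $\capO'\circ_\capO(A)$, where $\capO$ acts on the right of $\capO'$ through $u$.
\item[(F3)] The colimit of a diagram $\{A_d\}$ of $\capO$-algebras is the coequalizer of the canonical pair
\[
  \capO\circ\bigl(\colim_d\capO\circ(A_d)\bigr)\rightrightarrows\capO\circ(\colim_d A_d),
\]
where the coequalizer and the two displayed colimits are formed in the underlying category.
\end{itemize}

As in \cite{CH}, we use the positive flat stable model structure, which exists for every operad in $\ModR$ \cite[7.15]{HH}; see also \cite{Harper_spectra, Pereira}. Its weak equivalences and fibrations are the maps whose underlying maps of $\capR$-modules are stable equivalences and positive flat stable fibrations, respectively. It is cofibrantly generated, and its generating cofibrations have the form
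\begin{align}
\label{eq:generators}
  \capO\circ(K\wedge\partial\Delta[k]_+)\longrightarrow\capO\circ(K\wedge\Delta[k]_+),
  \qquad k\geq 0,
\end{align}
for certain $\capR$-modules $K$, about which we need to know nothing.

Each restriction functor $u^*$ preserves weak equivalences and fibrations, so $u_!$ is left Quillen. Hence $u_!$ preserves cofibrant objects and, by Ken Brown's lemma \cite[1.1.12]{Hovey}, weak equivalences between them. A \emph{cell algebra} is an algebra built from the initial algebra by a transfinite composition of pushouts of the maps \eqref{eq:generators}. The small object argument \cite[2.1.14]{Hovey} provides a natural weak equivalence $X^c\to X$ with $X^c$ a cell algebra.

For $n\geq 1$, let $\tau_n\capO$ agree with $\capO$ in arities at most $n$ and be trivial in higher arities, and let $i_n\capO$ be $\capO[n]$ concentrated in arity $n$. Put $\tau_0\capO=*$. Since $\capO[0]=*$, composition never lowers arity. Thus the projection $r_n\colon\capO\to\tau_n\capO$ is a map of operads, and $i_n\capO$ is a right $\capO$-submodule of $\tau_n\capO$ with quotient $\tau_{n-1}\capO$. The algebras $\tau_n\capO\circ_\capO(A)=(r_n)_!A$ form the \emph{completion tower} of $A$, and we call the $\capR$-modules $i_n\capO\circ_\capO(A)$ its \emph{layers}.

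\begin{defn}
The \emph{$\TQ$-homology} of an $\capO$-algebra $X$ is
\[
  \TQ(X):=\tau_1\capO\circ_\capO(X^c),
\]
the value at $X$ of the left derived functor of $(r_1)_!$. A map $f$ is a \emph{$\TQ$-equivalence} if $\TQ(f)$ is a weak equivalence.
\end{defn}

\begin{defn}
\label{defn:nilpotent}
For $M\geq 2$, an $\capO$-algebra $X$ is \emph{$M$-nilpotent} if its structure map $\capO[t]\wedge X^{\wedge t}\to X$ is the trivial map whenever $t\geq M$.
\end{defn}

\begin{rem}
\label{rem:nilpotent}
With $N=M-1$, the definition says that the action $\capO\circ(X)\to X$ factors through $\tau_N\capO\circ(X)$. As a map of symmetric sequences, $r_N$ is a split epimorphism, so the algebra axioms and the condition of being an algebra map descend from $\capO$ to $\tau_N\capO$. Hence $M$-nilpotent $\capO$-algebras, and all $\capO$-algebra maps between them, are restricted along $r_N$.
\end{rem}

The next two propositions are the two observations described in the introduction.

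\begin{prop}
\label{prop:mono}
If $A$ is a cell $\capO$-algebra and $n\geq 1$, then the first map in
\begin{align}
\label{eq:sequence}
  i_n\capO\circ_\capO(A)\longrightarrow
  \tau_n\capO\circ_\capO(A)\longrightarrow
  \tau_{n-1}\capO\circ_\capO(A)
\end{align}
is a monomorphism, and the second map is its cokernel.
\end{prop}

\begin{proof}
The cokernel is identified by (F1). Injectivity can be checked one simplicial degree at a time, so fix $q\geq 0$. For an $\capR$-module $Z$, let $\ol{Z}$ be the symmetric sequence of pointed sets obtained by taking the $q$-simplices in each spectrum level. Then $\ol{\capR}$ is a commutative monoid in such sequences, and $\ol{Z}$ is an $\ol{\capR}$-module.

Colimits and smash products of $\capR$-modules are formed separately in each simplicial degree, so the functor $Z\mapsto\ol{Z}$ preserves them. It follows that $\ol{\capO}$ is an operad in $\ol{\capR}$-modules and that $\ol{P\circ_\capO(A)}\cong\ol{P}\circ_{\ol{\capO}}(\ol{A})$, naturally in $P$. By (F3), the induced functor $\AlgO\to\Alg_{\ol{\capO}}$ preserves colimits.

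The module $\ol{K\wedge\Delta[k]_+}$ is a wedge of copies of $\ol{K}$, one for each $q$-simplex of $\Delta[k]$, and $\ol{K\wedge\partial\Delta[k]_+}$ is the subwedge indexed by the $q$-simplices of the boundary. Let $W$ be the complementary subwedge. The free algebra functor takes wedges to coproducts. So in degree $q$ the map \eqref{eq:generators}, and hence any pushout of it, is a coproduct inclusion of the form $C\to C\amalg\ol{\capO}\circ(W)$. By transfinite induction, $\ol{A}$ is a coproduct of free algebras, one for each cell. Thus $\ol{A}\cong\ol{\capO}\circ(V)$ for some $\ol{\capR}$-module $V$.

By (F1), the first map in \eqref{eq:sequence} is therefore given in degree $q$ by
\[
  \ol{\capO}[n]\wedge_{\Sigma_n}V^{\wedge n}\longrightarrow
  \bigvee_{t\leq n}\ol{\capO}[t]\wedge_{\Sigma_t}V^{\wedge t}.
\]
This is the inclusion of a wedge summand, so it is injective.
\end{proof}

\begin{prop}
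\label{prop:layers}
Let $g\colon A\to B$ be a map of cofibrant $\capO$-algebras. If $\tau_1\capO\circ_\capO(g)$ is a weak equivalence, then so is $i_n\capO\circ_\capO(g)$ for every $n\geq 1$.
\end{prop}

\begin{proof}
Let $s\colon\tau_1\capO\to\capO$ be the inclusion of the suboperad of unary operations, and put $e=sr_1\colon\capO\to\capO$. Let $\capO$ act on the right of itself through $e$. The unary operations then act as usual, preserving arity, and all other operations act trivially. The same description applies to the action on each $i_n\capO$, so this right module is $\bigvee_{n\geq 1}i_n\capO$. By (F1) and (F2), there are isomorphisms of $\capR$-modules
\[
  \bigvee_{n\geq 1}i_n\capO\circ_\capO(A)\ \cong\ e_!A\ \cong\ s_!(r_1)_!A,
\]
natural in $A$. By hypothesis, $(r_1)_!g$ is a weak equivalence between cofibrant $\tau_1\capO$-algebras. Since $s_!$ is left Quillen, $s_!(r_1)_!g$ is a weak equivalence. The map $i_n\capO\circ_\capO(g)$ is a wedge summand of it, hence a retract, and so is a weak equivalence as well.
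\end{proof}

Below, $\pi_*$ denotes the true (derived) homotopy groups of a symmetric spectrum \cite{Schwede}. They detect stable equivalences, and they take mapping cone sequences to long exact sequences.

\begin{prop}
\label{prop:tower}
If $f\colon X\to Y$ is a $\TQ$-equivalence of $\capO$-algebras, then $\tau_n\capO\circ_\capO(f^c)$ is a weak equivalence for every $n\geq 1$.
\end{prop}

\begin{proof}
For a monomorphism of symmetric spectra, the map from the mapping cone to the cokernel is a level equivalence, because monomorphisms of simplicial sets are cofibrations. By Proposition \ref{prop:mono}, the sequences \eqref{eq:sequence} for $X^c$ and $Y^c$ therefore give long exact sequences in $\pi_*$, and $f^c$ induces a map between them. By Proposition \ref{prop:layers}, $f^c$ induces a weak equivalence on each layer. The result follows from the five lemma by induction on $n$, starting from $\tau_0\capO=*$.
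\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f$ is a weak equivalence, then so is $f^c$, and so is $\TQ(f)$ since $(r_1)_!$ is left Quillen.

Now let $f$ be a $\TQ$-equivalence, and put $N=M-1$. By Remark \ref{rem:nilpotent}, $f$ is a map of $\tau_N\capO$-algebras. The adjunction (F2) for $r_N$ then factors the weak equivalences $X^c\to X$ and $Y^c\to Y$ as the rows of a commutative diagram
\[
\xymatrix{
  X^c\ar[r]\ar[d]_-{f^c} &
  \tau_N\capO\circ_\capO(X^c)\ar[r]\ar[d]^-{\simeq} &
  X\ar[d]^-{f}\\
  Y^c\ar[r] &
  \tau_N\capO\circ_\capO(Y^c)\ar[r] &
  Y.
}
\]
The middle vertical map is a weak equivalence by Proposition \ref{prop:tower}. Both horizontal composites are isomorphisms on $\pi_*$, so the left square shows that $\pi_*f^c$ is injective and the right square shows that $\pi_*f$ is surjective. The outer rectangle identifies $\pi_*f^c$ with $\pi_*f$. Hence $f$ is a weak equivalence.
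\end{proof}

We close by noting that Proposition \ref{prop:tower} also yields the main results of \cite{Zhang}. Call an $\capO$-algebra \emph{homotopy pro-nilpotent} if it is weakly equivalent to the homotopy limit of a small diagram of algebras, each of which is $M$-nilpotent for some $M$. Write $\Map^{\mathsf h}$ for derived mapping spaces. We use two of their standard properties \cite[Chapters 17 and 19]{Hirschhorn}: they preserve homotopy limits in the second variable, and a Quillen adjunction induces a natural adjunction equivalence on them.

\begin{thm}[Zhang]
Let $f\colon X\to Y$ be a $\TQ$-equivalence of $\capO$-algebras. For every homotopy pro-nilpotent $Z$, the map
\[
  f^*\colon\Map^{\mathsf h}(Y,Z)\longrightarrow\Map^{\mathsf h}(X,Z)
\]
is a weak equivalence. If $X$ and $Y$ are homotopy pro-nilpotent, then $f$ is a weak equivalence.
\end{thm}

\begin{proof}
For the first claim, the first property and Remark \ref{rem:nilpotent} reduce us to the case $Z=r_N^*Z'$ for some $N\geq 1$ and some $\tau_N\capO$-algebra $Z'$. Since $r_N^*$ preserves all weak equivalences, the second property identifies $f^*$ with the map obtained by applying $\Map^{\mathsf h}(-,Z')$, in $\tau_N\capO$-algebras, to $(r_N)_!f^c$. This is a weak equivalence by Proposition \ref{prop:tower}.

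For the second claim, pass to $\pi_0$. Taking $Z=X$ gives a map $h\colon Y\to X$ in the homotopy category with $hf=\id$. Then $fhf=f$, and taking $Z=Y$ gives $fh=\id$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Basterra}
M.~Basterra, \emph{Andr\'e--Quillen cohomology of commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{144} (1999), 111--143.

\bibitem{CH}
M.~Ching and J.~E. Harper, \emph{A nilpotent Whitehead theorem for $\TQ$-homology of structured ring spectra}, Tbilisi Math. J. \textbf{11} (2018), no.~3, 69--79; arXiv:1806.09901.

\bibitem{Dror}
E.~Dror, \emph{A generalization of the Whitehead theorem}, Symposium on Algebraic Topology, Lecture Notes in Math. 249, Springer, 1971, 13--22.

\bibitem{GKRW}
S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem{Harper_spectra}
J.~E. Harper, \emph{Homotopy theory of modules over operads in symmetric spectra}, Algebr. Geom. Topol. \textbf{9} (2009), 1637--1680; corrigendum, ibid. \textbf{15} (2015).

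\bibitem{Harper_modules}
J.~E. Harper, \emph{Homotopy theory of modules over operads and non-$\Sigma$ operads in monoidal model categories}, J. Pure Appl. Algebra \textbf{214} (2010), 1407--1434.

\bibitem{HH}
J.~E. Harper and K.~Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. \textbf{17} (2013), 1325--1416; arXiv:1102.1234.

\bibitem{Heuts}
G.~Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{HSS}
M.~Hovey, B.~Shipley, and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math. Soc. \textbf{13} (2000), 149--208.

\bibitem{KP}
N.~J. Kuhn and L.~A. Pereira, \emph{Operad bimodules and composition products on Andr\'e--Quillen filtrations of algebras}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1602.06618.

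\bibitem{Pereira}
L.~A. Pereira, \emph{Cofibrancy of operadic constructions in positive symmetric spectra}, Homology Homotopy Appl. \textbf{18} (2016); arXiv:1410.4816.

\bibitem{Quillen}
D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{Richter}
B.~Richter, \emph{On the homology and homotopy of commutative shuffle algebras}, arXiv:1310.2831.

\bibitem{Schwede}
S.~Schwede, \emph{Symmetric spectra}, book project.

\bibitem{Zhang}
Y.~Zhang, \emph{Homotopy pro-nilpotent structured ring spectra and topological Quillen localization}, arXiv:1902.03500.

\end{thebibliography}

\end{document}
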